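# Termination of the Fermi-Pasta-Ulam-Tsingou recurrence at critical values of weak damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak damping changes the symmetry of the Fermi-Pasta-Ulam-Tsingou recurrence of modulational instability at a sequence of critical losses. The recurrence distance at these losses has been reported to be large but finite. We prove, for the full damped nonlinear Schrödinger equation with a weak seed, that at the $n$-th critical loss the recurrence stops forever after $n$ cycles. We obtain the leading correction to the known formula for the critical losses. Each of them is the center of an exponentially narrow dip in the output sideband fraction, whose width and shape we find in closed form.

*Introduction.* Seeded modulational instability (MI) is one of the few settings where the Fermi-Pasta-Ulam-Tsingou (FPUT) recurrence [1] can be both computed and measured. In the nonlinear Schrödinger equation (NLSE), the Akhmediev breather [2] separates two kinds of recurrence. Successive pulse trains are either aligned (unshifted) or displaced by half a period (shifted) [3,4]. Damping carries the motion from the first kind to the second [5,6]. Coppini, Grinevich and Santini described this by formal finite-gap perturbation theory [7]. Vanderhaegen *et al.* [8] identified the critical losses $\alpha_{cn}$ at which the crossing follows the $n$-th cycle, estimated them at leading order, and observed the first two in a fiber.

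These works leave open what happens at a critical loss. The recurrence distance of Ref. [7] diverges there, but it is derived for distances $z$ with $\alpha z^2\ll1$, where $\alpha$ is the loss. On numerical grounds, Ref. [8] describes the true distance as finite. Deciding the question requires following the field up to $z\sim1/\alpha$, where damping closes the gain band [9], and beyond.

In this Letter we do so without truncating the spectrum. We show that the recurrence terminates, and we resolve the whole transition from unshifted to shifted motion. Several of our tools have precedents. The energy balance extends the three-wave argument of Ref. [8] and belongs to the theory of separatrix crossing [10]. Normal forms and energy estimates were used to construct homoclinic and multipulse orbits of the damped and driven NLSE [11,12]. The second Painlevé equation is known to govern slow passage through a pitchfork bifurcation in low-dimensional oscillators, and to fix the resulting change of action [13].

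*Theory of recurrence termination.* We consider the problem of Ref. [8],

$$i\psi_z+\tfrac12\psi_{tt}+|\psi|^2\psi=-\tfrac{i\alpha}{2}\psi,\tag{1}$$

$$\psi(0,t)=\sqrt{1-\eta_0}+\sqrt{2\eta_0}\,e^{-i\phi_0}\cos\omega t ,\tag{2}$$

with $1<\omega<2$, so that one sideband pair is unstable. Let $\langle\cdot\rangle$ be the average over $t$. The mean power is $P=e^{-\alpha z}$, and we write

$$\psi=\sqrt P\,e^{i\varphi(z)}\Big(\sqrt{1-\langle|v|^2\rangle}+v\Big),\qquad v=\sqrt2\sum_{j\ge1}v_j(z)\cos j\omega t .\tag{3}$$

The first sidebands carry the fraction $\eta=|v_1|^2$ of the current power. We measure the whole modulation by $\|v\|^2=\sum j^2|v_j|^2$. Both quantities are relative, so attenuation alone does not reduce them.

The local MI growth rate, and the distance at which it vanishes, are

$$\sigma=\frac\omega2\sqrt{4P-\omega^2},\qquad z_*=\frac1\alpha\ln\frac4{\omega^2}.\tag{4}$$

Put $g=2\sigma_0=\omega\sqrt{4-\omega^2}$ and $\theta_0=\arccos(\omega/2)$. We take $|\phi_0|<\theta_0$, which selects the unshifted recurrence for weak seeds. In terms of the input Hamiltonian of Ref. [8],

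$$H_0=\eta_0(1-\eta_0)\cos2\phi_0+(1-\omega^2/2)\eta_0-\tfrac34\eta_0^2,$$

we define

$$\beta=\frac{H_0}{g},\qquad T=\frac2g\ln\frac{g^3}{4\beta},\qquad \chi=\sqrt{\frac{\sin(\theta_0-\phi_0)}{\sin(\theta_0+\phi_0)}},\qquad S=g-\omega^2\theta_0 .\tag{5}$$

Here $\beta$ is of order $\eta_0$, $T$ is the lossless period at leading order, and $S=\alpha\int_0^{z_*}\sigma\,dz>0$. The estimate of Ref. [8] reads $\alpha_{cn}\approx(\beta/n)[1+O(\beta)]$.

Let $I_n$ be the interval of losses with $|\beta/\alpha-n|\le\frac12$. For $\alpha\in I_n$ and $0\le z\le nT$, the field goes through exactly $n$ unshifted breathers. Up to $o(1)$, they peak at the distances predicted in Ref. [7],

$$z_m=(m-\tfrac12)T-\frac{\ln X_{m-1}}{\sigma_0},\qquad X_m=\chi\prod_{j=1}^m\Big(1-\frac{j\alpha}{\beta}\Big).\tag{6}$$

Our result concerns the subsequent evolution.

**Theorem.** *Fix $\omega$, $\phi_0$ and $n\ge1$. For every sufficiently small $\eta_0$ there is a loss $\alpha_{cn}\in I_n$ with the following properties as $\eta_0\to0$.*

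*(i) Termination. At $\alpha=\alpha_{cn}$, with constants $C,c>0$ independent of $\eta_0$,*

$$\|v(z)\|\le C\big(\beta^{1/2}e^{-c(z-nT)}+\beta\big)\qquad\text{for all }z\ge nT .\tag{7}$$

*(ii) Location.*

$$\alpha_{cn}=\frac\beta n\Big[1-\frac\beta g\ln\frac1\beta+O(\beta)\Big].\tag{8}$$

*(iii) Width and line shape. Let $k=(\alpha_{cn}-\alpha)/\Gamma_n$, where*

$$\Gamma_n=\sqrt{\frac{2}{\pi n}}\;\frac{\alpha_{cn}}{\omega\chi\,n!}\Big(\frac{g^3}{4\alpha_{cn}}\Big)^{n}e^{-S/\alpha_{cn}} .\tag{9}$$

*Uniformly for bounded $k$, we have $\sup_{z\ge nT}\|v\|=O(\beta^{1/3})$ and*

$$\lim_{z\to\infty}\eta(z)=\frac{4\alpha}{\pi\omega^2}\big[\ln(1+k^2)+o(1)\big].\tag{10}$$

*(iv) Delay. If $\alpha\in I_n$ and $|k|\to\infty$, a further breather forms. It is unshifted for $k>0$ and shifted for $k<0$. It peaks at a distance $z_{n+1}<z_*$ satisfying*

$$\int_{z_n}^{z_{n+1}}\sigma\,dz=\ln\frac{2\,[\sigma_0\,\sigma(z_{n+1})/P(z_{n+1})]^{3/2}}{n\,|\alpha-\alpha_{cn}|}+o(1).\tag{11}$$

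*At that distance, $v$ equals the peak profile of the Akhmediev breather of power $P(z_{n+1})$ with relative error $o(1)$.*

The proof is given in the Supplemental Material. By Eq. (7), the share of power in all the sidebands falls to $O(\eta_0^2)$, far below its input value, and stays there. Parts (iii) and (iv) together cover all of $I_n$. They show that $I_n$ contains a single transition, and that any loss in $I_n$ obeying Eq. (7) lies within $o(\Gamma_n)$ of $\alpha_{cn}$.

The mechanism has three stages. First, each breather raises the ratio $H/\sigma$ of the reduced Hamiltonian to the growth rate by $2\alpha/P$, starting from $-2\beta$. The critical loss brings this ratio to zero, up to $O(\beta^2)$, after $n$ steps. The decay of $P$ between breathers produces the logarithm in Eq. (8). Second, a detuning from $\alpha_{cn}$ leaves a residual seed, which receives all the remaining gain. This produces the factor $e^{-S/\alpha}$ in Eq. (9). Third, a seed that becomes nonlinear just as the gain band closes follows a Painlevé transcendent, whose connection formula gives Eq. (10).

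*Comparison with earlier results.* Setting $P=1$, $\sigma=\sigma_0$ and $\alpha_{cn}=\beta/n$ in Eq. (11) recovers the recurrence distance of Ref. [7]. Equation (11) remains valid for exponentially small detunings, where the delay is of order $1/\alpha$. As the detuning approaches the scale $\Gamma_n$, the next breather moves toward $z_*$ and its modulation depth tends to zero.

The narrowness of the window explains why a numerical scan finds finite distances. For $\omega=\sqrt2$ and $\phi_0=0$, Eq. (9) gives

$$\Gamma_1=\frac{2}{\sqrt\pi}\,e^{-(2-\pi/2)/\alpha_{c1}}.$$

At $\eta_0=0.05$, the value in Fig. 1 of Ref. [8], the asymptotic formulas suggest $\alpha_{c1}\approx0.022$ and a width of order $10^{-9}$ to $10^{-8}$.

Equation (8) also proves that the estimate of Ref. [8] is too large for weak seeds. That paper reports an overestimate of 15–19% at $\eta_0=0.1$, where our logarithmic term amounts to about 7%. The $O(\beta)$ remainder, which we have not computed, can be comparable at this amplitude.

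*Conclusions.* At the critical losses of the damped NLSE, FPUT recurrence ends after a prescribed number of cycles. The change of symmetry takes place across a window of width $\Gamma_n$, with a line shape that is the same for all cycle numbers, frequencies and input phases considered. The theorem assumes fixed $n$ and a weak, symmetric, noise-free seed, and we report no simulations or experiments. Since noise receives the same exponential gain as the residual seed, Eqs. (8) and (11) should be easier to test than Eq. (10).

---

# Supplemental material

Constants $C,c>0$ may change from line to line. They depend on $\omega,\phi_0,n$ and, in part (iii), on the bound for $|k|$. A prime means $d/dz$, and $\kappa=\omega^2/2$. "Higher harmonics" are those with $j\ge2$. The solution of Eqs. (1)–(2) is global and smooth.

## I. Hamiltonian formulation with damping

### A. Reduced equations

The field $u=\psi/\sqrt P$ satisfies $iu_z+\frac12u_{tt}+P|u|^2u=0$ and $\langle|u|^2\rangle=1$. Put

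$$H=\tfrac12\langle|u_t|^2\rangle-PV,\qquad V=\tfrac12\langle(|u|^2-1)^2\rangle .$$

Then $H'=\alpha PV$ and $H(0)=-H_0$. While $\langle u\rangle\neq0$, Eq. (3) eliminates the power and the overall phase canonically, as in Ref. [14]. With $v_j=q_j+ip_j$ we have $q_j'=\frac12\partial H/\partial p_j$ and $p_j'=-\frac12\partial H/\partial q_j$. With $N=\langle|v|^2\rangle$,

$$V=2(1-N)\langle(\mathrm{Re}\,v)^2\rangle+2\sqrt{1-N}\,\langle|v|^2\,\mathrm{Re}\,v\rangle+\tfrac12\big(\langle|v|^4\rangle-N^2\big).\tag{S1}$$

Therefore

$$v'=Lv+PF(v),\qquad L=\bigoplus_{j\ge1}A_j,\qquad A_j=\begin{pmatrix}0&\kappa j^2\\2P-\kappa j^2&0\end{pmatrix}.\tag{S2}$$

The map $F=O(\|v\|^2)$ is analytic on $\{N<1\}$, because the Sobolev space $H^1$ is an algebra.

On the higher harmonics, the form $\sum[(\kappa j^2-2P)q_j^2+\kappa j^2p_j^2]$ is equivalent to the squared norm, since $\omega>1$. Its logarithmic derivative along the linear flow is at most $C\alpha P$, and $\int_0^\infty\alpha P\,dz=1$. Hence *the linear propagator on the higher harmonics is bounded uniformly in distance*.

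### B. The breather

For constant $P\in(\kappa/2,1]$ set $\cos\theta=\omega/(2\sqrt P)$. Then $\sigma=\kappa\tan\theta=P\sin2\theta$. The Akhmediev breather [2] is

$$u=e^{iPz}\,\frac{\cosh(\sigma z+2i\theta)+\sin\theta\cos\omega t}{f},\qquad f=\cosh\sigma z-\sin\theta\cos\omega t .\tag{S3}$$

The mean of $ue^{-iPz}$ is

$$-1+\frac{2\cos\theta\,\cosh(\sigma z+i\theta)}{\sqrt{\cosh^2\sigma z-\sin^2\theta}}.$$

It is real only at $z=0$, where it equals $2\cos\theta-1>0$. Thus Eq. (3) applies along the whole breather.

Call the resulting modulation $B(x,P)$, where $x=e^{\sigma z}$. It is analytic for real $x$, including $x=0$ and $x=\infty$. Negative $x$ gives the breather shifted by half a period. Also $B(1/y)=\bar B(y)$, where the bar means $p_j\to-p_j$.

To first order, $B(x)+\bar B(y)$ has only the component $v_1=\sqrt2\sin2\theta\,(e^{i\theta}x+e^{-i\theta}y)$. On this plane the quadratic parts of $H$ and $V$ are

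$$H_2=-4\sigma^4P^{-3}xy,\qquad V_2=2\kappa\sigma^2P^{-3}(x+y)^2 .\tag{S4}$$

On the breather, $H=0$ and $|u|^2-1=P^{-1}\partial_t^2\ln f$. Up to a $t$-independent term, $\ln f=-2\sum_j j^{-1}\zeta^j\cos j\omega t$, where $\zeta<1$ and $\zeta+\zeta^{-1}=2\cosh(\sigma z)/\sin\theta$. Parseval's identity gives

$$V=\frac{\omega^4}{P^2}\sum_jj^2\zeta^{2j}=\frac{\kappa^2\sin^2\theta\,\cosh\sigma z}{P^2(\sinh^2\sigma z+\cos^2\theta)^{3/2}},\qquad\int_{-\infty}^\infty V\,dz=\frac{2\sigma}{P^2}.\tag{S5}$$

For the damped problem, $\sigma'=-\alpha\kappa P/\sigma$, and so

$$\Big(\frac H\sigma\Big)'=\frac{\alpha P}{\sigma}W,\qquad W=V+\frac{\kappa H}{\sigma^2}.\tag{S6}$$

By Eq. (S4), the quadratic part of $W$ has no $xy$ term.

## II. The first $n$ recurrences

Let $\mu=\alpha/\beta$ and $\varepsilon^2=\beta/(2\sigma_0^3)=e^{-\sigma_0T}$. To obtain derivatives in $\alpha$ later, we complexify $q_j,p_j$ and let $\mu$ range over a fixed complex neighborhood $D$ of $I_n/\beta$. We take $D$ so thin that $X_0,\dots,X_{n-1}$ stay away from zero, inside a sector about the positive axis where $B$ and $F\circ B$ are holomorphic.

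For $z\le nT$ we have $\int|P-1|\,dz=o(1)$. The higher-harmonic propagator therefore remains bounded, and $\int(\sigma-\sigma_0)\,dz=o(1)$.

Near $v=0$ we use coordinates $(x,y,w)$, with $w$ in the higher harmonics:

$$v=\Phi+w,\qquad\Phi=B(x,P)+\bar B(y,P)+xy\,b(P).$$

The defect of $\Phi$ is

$$L\Phi+PF(\Phi)-\sigma(x\partial_x-y\partial_y)\Phi=xy\,Lb+P[F(\Phi)-F(B)-F(\bar B)].$$

It vanishes on both axes. The $xy$ coefficient of the bracket lies in the second harmonic, and we cancel it by choosing $b$, since $A_2$ is invertible. The defect is then $O(|xy|\rho)$, where $\rho=|x|+|y|$.

Put $\mathcal E=|xy|+\|w\|+\varepsilon^2$. Substituting in Eq. (S2) and using $\partial_P\Phi=O(\rho)$, we find

$$|x'-\sigma x|+|y'+\sigma y|+\|w'-Lw\|\le C\mathcal E(\rho+\mathcal E).\tag{S7}$$

Consider an interval of length at most $T$ on which $\int\rho\,dz\le1$. Gronwall's inequality, applied to $xy$ and $w$, shows that an initial bound $\mathcal E=O(\varepsilon^2)$ persists there. The right side of Eq. (S7) is then $O(\varepsilon^2\rho+\varepsilon^4)$.

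**Lemma 1.** *Let $Y_0=1/\chi$ and $Y_m=1/X_{m-1}$. For $0\le m\le n$, uniformly in $D$, we have at $z=mT$*

$$x=\varepsilon[X_m+o(1)],\qquad y=\varepsilon[Y_m+o(1)],\qquad w=O(\varepsilon^2),\tag{S8}$$

$$\frac H\sigma=-2\beta+2\alpha\sum_{j=0}^{m-1}e^{\alpha(j+1/2)T}+O(\beta^2).\tag{S9}$$

The leading order is the law found in Ref. [7]. We need the sharper error in Eq. (S9) and the uniformity in complex $\mu$.

*Proof.* At $m=0$, the input $v_1=\sqrt{\eta_0}e^{-i\phi_0}$ gives $x,y>0$ with $x/y\to\chi^2$, and Eq. (S4) gives $xy/\varepsilon^2\to1$. Assume the statement for some $m<n$. On $[mT,(m+1)T]$ the variable $r=\varepsilon e^{\sigma_0(z-mT)}$ runs from $\varepsilon$ to $1/\varepsilon$. We split this range using a small constant $r_0$.

*Growth, $r\le r_0$.* Equation (S7) gives $\rho\le Cr$ and $x=r[X_m+o(1)]$, with $C$ independent of $r_0$. For small $r_0$, the solution thus stays in the chart and $\int\rho\le1$. At $r=r_0$, the bound on $\mathcal E$ gives $v=B(x,P)+O(\varepsilon^2)$.

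*Peak, $r_0\le r\le1/r_0$.* This interval has fixed length. On it $P=P_m+O(\varepsilon^2)$, where $P_m=e^{-\alpha(m+1/2)T}$. The solution therefore stays within $O(\varepsilon^2)$ of an exact breather of power $P_m$, whose argument is $r[X_m+o(1)]$. It reenters the chart with $y=r_0[1/X_m+o(1)]$ and $x,w=O(\varepsilon^2)$.

*Decay, $r\ge1/r_0$.* Suppose that $\rho\le(|X_m|^{-1}+1)/r+\varepsilon^{1/2}$, which implies $\int\rho\le1$. Variation of constants in Eq. (S7) gives $x=O(\varepsilon^2r)$ and

$$ry=1/X_m+o(1)+O\Big(\int\varepsilon^2r(\rho+\varepsilon^2)\,dz\Big)=1/X_m+o(1).$$

These bounds improve the supposition, so they hold up to $r=1/\varepsilon$. There $x=O(\varepsilon)$, and $y,w$ are as claimed.

*Energy.* The function $W(\Phi)-V(B(x))-V(B(y))$ vanishes on both axes and has no $xy$ term. In the growth and decay stages it follows that

$$W=V(B(x))+V(B(y))+O(\varepsilon^2\rho+\varepsilon^4).$$

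Define $U(x)=\int_0^xV(B(\tilde x))\,d\tilde x/(\sigma\tilde x)=O(x^2)$. By Eq. (S7),

$$W=[U(x)-U(y)]'+O(\varepsilon^2\rho+\varepsilon^4).$$

At $z=mT$ and $(m+1)T$, the boundary terms are $O(\varepsilon^2)$. At $r=r_0^{\pm1}$ they supply the two tails of the integral (S5), up to $O(\varepsilon^2)$, and the peak stage supplies the rest. Cauchy's theorem extends Eq. (S5) to rays in the sector. Thus $\int W\,dz=2\sigma(P_m)/P_m^2+O(\varepsilon^2)$.

The weight $P/\sigma$ in Eq. (S6) differs from its value at $P_m$ by $O(\varepsilon^2|\ln r|)$, while $|W|\le C\min(r^2,r^{-2})$. Hence $H/\sigma$ increases by $2\alpha/P_m+O(\beta^2)$, which proves Eq. (S9) for $m+1$.

Finally, Eq. (S4) gives $H/\sigma=-2\beta[xy/\varepsilon^2+o(1)]$ at $z=(m+1)T$. Therefore $xy/\varepsilon^2=1-(m+1)\mu+o(1)$, and $x=\varepsilon[X_{m+1}+o(1)]$. ∎

For real $\alpha$, the proof also shows that $v=B(e^{\sigma_0(z-z_m)},1)+o(1)$ on $[(m-1)T,mT]$. This justifies Eq. (6).

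## III. Normal form near the pump

### A. Removal of the quadratic terms

**Lemma 2.** *There is a change of variables $\hat v=v+P\,O(\|v\|^2)$ on a fixed ball, analytic in $v$ and in $P\in[0,1]$, with the following property. Split $\hat v$ into its first harmonic $\xi=(q,p)$ and its higher harmonics $\hat w$. Then*

$$\xi'=A_1\xi+PK(\xi;P)+R_1,\qquad\hat w'=L\hat w+R_2,\tag{S10}$$

*where $K$ is a homogeneous cubic and*

$$\|R_{1,2}\|\le CP\big(\|\hat w\|\|\hat v\|^2+\|\hat v\|^4+\alpha\|\hat v\|^2\big).$$

*The full nonlinearity is $\mathcal N=P(\mathcal N_3+\alpha\mathcal N_2)$, with $\mathcal N_j=O(\|\hat v\|^j)$ analytic in $(\hat v,P)$.*

*Proof.* The eigenvalues of $A_j$ have imaginary parts $\pm\Omega_j$, where

$$\Omega_j=\frac{j\omega}2\sqrt{\max(j^2\omega^2-4P,0)}.$$

Since $\omega>1$, the ratio $\Omega_j/j$ increases by at least a fixed positive amount from each $j$ to the next, uniformly in $P$. Consequently

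$$\Omega_{j+l}-\Omega_j-\Omega_l\ge c(j+l),\qquad\Omega_3-3\Omega_1\ge c .$$

Set $\hat v=v+Ph_2(v)+Ph_3(v_1)$, with $h_2$ quadratic and $h_3$ cubic. The quadratic part $F_2$ of $F$ is removed if $Dh_2(v)Lv-Lh_2(v)=-F_2(v)$.

By Eq. (S1), $F_2$ couples only triples of harmonics $\{j,l,j+l\}$, with bounded coefficients. The equation for $h_2$ thus splits into blocks of dimension at most eight. Each eigenvalue of a block is a signed sum of one eigenvalue from each of $A_j,A_l,A_{j+l}$. It has modulus at least $c(j+l)$.

At $P=0$ the blocks are skew-symmetric, and their dependence on $P$ is a uniformly bounded perturbation. A Neumann series bounds the inverses for large $j+l$. Compactness bounds the finitely many others, including at $P=\kappa/2$, where $A_1$ is nilpotent. These bounds extend to a complex neighborhood of $[0,1]$. So $h_2$ has bounded coefficients of convolution type and is bounded on $H^1$.

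The remaining cubic terms that involve only $v_1$ lie in harmonics 1 and 3. We remove those in harmonic 3 with $h_3$, using $\Omega_3-3\Omega_1\ge c$. The dependence of the transformation on $z$ produces $\alpha P\mathcal N_2$. ∎

From now on $\alpha$ is real, except where stated. Lemma 1 gives $\hat w(nT)=O(\beta)$. By Eq. (S10) and Gronwall's inequality, as long as $\hat v$ stays in the ball,

$$\|\hat w(z)\|\le C\Big(\beta+\int_{nT}^zP\|\hat v\|^4\Big)\exp\Big(C\int_{nT}^zP\|\hat v\|^2\Big).\tag{S11}$$

Equation (S1) has no cubic term in $v_1$ alone. Hence

$$H=(\kappa-2P)q^2+\kappa p^2+O(|\xi|^4+\|\hat w\|^2),\qquad V=2q^2+O(|\xi|^4+\|\hat w\|^2).\tag{S12}$$

### B. Scaling at the edge of the gain band

For a small scale $\lambda$ and a reference distance $\bar z$, put

$$q=\sqrt2\,\frac\lambda\kappa\,Q,\qquad p=\sqrt2\,\frac{\lambda^2}{\kappa^2}\,\Pi,\qquad\tau=\lambda(z-\bar z).$$

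Suppose that $Q,\Pi$ are bounded, that $\hat w$ and $2P-\kappa$ are $O(\lambda^2)$, and that $\alpha=O(\lambda^3)$. Then Eq. (S10) becomes

$$Q_\tau=\Pi+O(\lambda),\qquad\Pi_\tau=\frac{\kappa(2P-\kappa)}{\lambda^2}\,Q-\gamma Q^3+O(\lambda),\tag{S13}$$

where the constant $\gamma$ is fixed by $K(\cdot\,;\kappa/2)$.

To find $\gamma$, apply this to the undamped breather with $\lambda=\sigma$ and $\theta\to0$. Equation (S3) gives $v=2\theta\,\mathrm{sech}(\sigma z)\cos\omega t+O(\theta^2)$, so $Q\to\mathrm{sech}\,\tau$. This limit must solve $Q_{\tau\tau}=Q-\gamma Q^3$. Therefore $\gamma=2$.

### C. Growing and decaying amplitudes

Let

$$\nu=(\kappa^2\alpha)^{1/3},\qquad s=\nu(z_*-z),\qquad z_-=z_*-s_1/\nu,$$

with $s_1$ a large constant. We have $\sigma^2=\kappa^2(e^{\alpha(z_*-z)}-1)\ge\nu^2s$. Thus $\beta/\sigma^3\le Cs_1^{-3/2}$ on $[nT,z_-]$. On this interval define

$$c_\pm=\tfrac12\Big(\sqrt{\sigma/\kappa}\;q\pm\sqrt{\kappa/\sigma}\;p\Big),\qquad a_\pm=c_\pm\pm\frac{\sigma'}{4\sigma^2}\,c_\mp .$$

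At linear order, $c_+=(\sigma/P)^{3/2}x$ and $c_-=(\sigma/P)^{3/2}y$. The linear flow is $c_\pm'=\pm\sigma c_\pm+(\sigma'/2\sigma)c_\mp$, and passing to $a_\pm$ cancels the coupling at first order. With $|a|=|a_+|+|a_-|$ we obtain

$$a_\pm'=\pm\sigma a_\pm+O\big(\beta^2\sigma^{-5}|a|+\sigma^{-1/2}\|\mathcal N\|\big),\qquad|\xi|\le C\sigma^{-1/2}|a| .\tag{S14}$$

Put $E=\exp(-\int_{nT}^z\sigma)$. For each fixed $m\ge0$,

$$\sigma^{-m}E\le Ce^{-c(z-nT)},\qquad\int_{nT}^z\beta^2\sigma^{-5}\le\frac{C\beta}{\sigma(z)^3},\qquad\int_{nT}^z\sigma^{-1}\le\frac C\beta .\tag{S15}$$

For the first bound, note that $\sigma$ decreases and that its mean over $[nT,z_*]$ is bounded below. Moreover $\sigma\ge\nu$, and $\sigma<\sigma_0/2$ only when $z-nT\ge c/\beta$. The other two bounds follow from $\alpha\kappa P\,dz=-\sigma\,d\sigma$.

## IV. The critical solution

*Selection of the loss.* Let $M$ be a large constant, and suppose that $|a_+|\le M\beta^{3/2}$ on $[nT,z]$, where $z\le z_-$. We claim that on this interval

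$$|a_-|\le C_1\beta^{1/2}E+M\beta^{3/2},\qquad\|\hat w\|\le C_1\beta,\tag{S16}$$

with $C_1$ independent of $M$, once $\beta$ is small.

These bounds hold strictly at $nT$ by Lemma 1. As long as they hold, Eqs. (S14)–(S15) give

$$\|\hat v\|\le C\big(\beta^{1/2}e^{-c(z-nT)}+\beta\big),\qquad\sigma^{-1/2}\|\mathcal N\|\le C\sigma\beta^{3/2}.\tag{S17}$$

Here $C$ is independent of $M$, because $M\beta^{3/2}\sigma^{-1/2}=o(\beta)$. For large $s_1$ and $M$, it follows that

$$|a_\pm'\mp\sigma a_\pm|\le\tfrac12M\sigma\beta^{3/2}.\tag{S18}$$

Hence $|a_-|\le|a_-(nT)|E+\frac12M\beta^{3/2}$. Equation (S11) likewise improves the bound on $\hat w$. The claim follows by continuity.

Equation (S18) also shows that $|a_+|$ is strictly increasing when it reaches $M\beta^{3/2}$. Let $I^\pm\subset I_n$ consist of the losses for which $\pm a_+$ exceeds $M\beta^{3/2}$ at some $z\in[nT,z_-)$, before $\mp a_+$ has reached that value. These sets are disjoint and open in $I_n$.

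Both sets are nonempty. Indeed, $a_+(nT)=\sigma_0^{3/2}\varepsilon[X_n+o(1)]$, and $X_n$ has opposite signs at the two ends of $I_n$. Since $I_n$ is connected, some loss belongs to neither set. We call it $\alpha_{cn}$. For this loss, $|a_+|\le M\beta^{3/2}$ and Eqs. (S16)–(S17) hold on all of $[nT,z_-]$.

*Proof of (i).* It remains to treat $z\ge z_-$. At $z_-$ we have $\xi=O(\beta^{4/3})$.

Beyond $z_-$, the propagator of $\xi'=A_1\xi$ has norm at most $C/\nu$. To see this, note that it is bounded in the variables $(q,p/\nu)$ while $|s|\le s_1$. Afterwards the frequency

$$\Omega=\sqrt{\kappa(\kappa-2P)}\ge c\nu$$

increases, so $q^2+\kappa^2p^2/\Omega^2$ does not increase.

As long as $\|\hat v\|\le C_2\beta$, we have $\int\|\mathcal N\|\,dz=O(\beta^2)$, because $\int P\,dz\le1/\alpha$. Variation of constants gives $|\xi|\le C\beta+O(\beta^{5/3})$, and Eq. (S11) gives $\|\hat w\|\le C\beta$. In both bounds $C$ is independent of $C_2$. For large $C_2$, the assumed bound therefore persists for all $z$. This proves Eq. (7). ∎

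*Proof of (ii).* At $z=nT$ we have $c_+=O(\beta^{3/2})$ and $c_-=O(\beta^{1/2})$. Equation (S12) gives $H=-4\sigma c_+c_-+O(\beta^2)=O(\beta^2)$. Expanding Eq. (S9) then yields

$$\beta=n\alpha_{cn}+\tfrac12(n\alpha_{cn})^2T+O(\beta^2).$$

Since $T/2=g^{-1}\ln(1/\beta)+O(1)$, Eq. (8) follows. ∎

## V. Detuning from the critical loss

### A. Growth of the residual seed

Let $\hat v_c$ be the critical solution. For $\alpha\in I_n$ with $\delta=\alpha-\alpha_{cn}\ne0$, put $\Delta=\hat v-\hat v_c$. Denote by $\Delta_\pm$ its amplitudes $a_\pm$, in the frame belonging to $\alpha$, and by $\Delta_w$ its higher harmonics. Define $G(z)=\Delta_+(nT)/E(z)$.

The vector $\hat v(nT)/\varepsilon$ is holomorphic in $\mu\in D$ and converges uniformly, by Lemma 1. By Cauchy's estimate, its $\mu$-derivative converges on $I_n/\beta$ as well. Now $X_n=(1-n\mu)X_{n-1}$ and $\alpha_{cn}/\beta\to1/n$. Uniformly in $\delta$, we conclude that

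$$G(nT)=-\sigma_0^{3/2}\varepsilon\,nX_{n-1}\frac\delta\beta\,[1+o(1)],\qquad\|\Delta(nT)\|\le C|G(nT)| .$$

Equation (6) gives $X_{n-1}=\varepsilon e^{\sigma_0(nT-z_n)}$, so

$$G(z)=-\frac{n\delta}{2\sigma_0^{3/2}}\exp\Big(\int_{z_n}^z\sigma\Big)[1+o(1)].\tag{S19}$$

Suppose that $|\delta|\le\beta^3$. Using $\alpha\,dz=-2\tan\theta\,d\theta$, we have

$$\int_0^{z_*}\sigma\,dz=\frac{2\kappa}{\alpha}(\tan\theta_0-\theta_0)=\frac S{\alpha_{cn}}+o(1).$$

Also $e^{-\sigma_0z_n}=\varepsilon^{2n-1}\chi\,n!\,n^{-n}[1+o(1)]$ and $\varepsilon^2=(4n\alpha/g^3)[1+o(1)]$. With the definition (9) of $\Gamma_n$, Eq. (S19) becomes

$$G(z)=\frac{k\sqrt\alpha}{\omega\sqrt\pi}\exp\Big(-\int_z^{z_*}\sigma\Big)[1+o(1)].\tag{S20}$$

**Lemma 3.** *Let $\Theta=(\beta+G^2)\sigma^{-3}+\beta T$. For $nT\le z\le z_-$, as long as $\Theta$ is below a small constant,*

$$|\Delta_+-G|+|\Delta_-|+\|\Delta_w\|\le C(\Theta+E)|G| .\tag{S21}$$

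*Proof.* The powers for the two losses differ by at most $|\delta|z$. Subtracting the two equations (S10) gives

$$\Delta'=L\Delta+O\big[(\|\hat v_c\|^2+\|\Delta\|^2+\beta^2)\|\Delta\|+|\delta|\,z\,\|\hat v_c\|\big].$$

Suppose that $|\Delta_+|+|\Delta_-|+\|\Delta_w\|\le C_3|G|$. We have $|\delta|\le C\beta^{1/2}E|G|$ and $\|\hat v_c\|\le C\beta^{1/2}$. As in Eq. (S14), the forcing in each of the three component equations is then at most a constant times $\ell|G|$, where

$$\ell=\beta^2\sigma^{-5}+\sigma^{-1}(\|\hat v_c\|^2+\beta^2)+\sigma^{-2}G^2+\beta z\,\sigma^{-1/2}E .$$

Since $(G^2)'=2\sigma G^2$ and $\sigma$ decreases, $\int\sigma^{-2}G^2\le G^2/(2\sigma^3)$. Together with Eqs. (7) and (S15), this gives $\int_{nT}^z\ell\le C\Theta$.

The propagator of $\Delta_+$ is $\exp\int\sigma$, and the other two are bounded. Variation of constants yields Eq. (S21), with the coefficient of $E$ independent of $C_3$. Taking $C_3$ large and then $\Theta$ small improves the supposition. ∎

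### B. Proof of (iv)

Define $z_{n+1}$ as the first distance beyond $nT$ at which $|G|=(\sigma/P)^{3/2}$. It exists and is less than $z_*$, since $G(nT)\to0$ and $\sigma(z_*)=0$. Equation (S19) gives Eq. (11). We must show that a breather peaks there.

Put $\lambda=\sigma(z_{n+1})$. We first check that $\beta/\lambda^3\to0$. If $|\delta|>\beta^3$, then $z_{n+1}=O(T)$ and $\lambda\to\sigma_0$. If $|\delta|\le\beta^3$ and $\lambda=O(\nu)$ along a subsequence, then $\int_{z_{n+1}}^{z_*}\sigma$ is bounded. Equation (S20) would then force $k$ to be bounded, contrary to assumption.

Fix a large negative $\tau$ and let $z=z_{n+1}+\tau/\lambda$. At this distance $\sigma/\lambda\to1$, $E\to0$ and $\hat v_c=o(\lambda^2)$. Moreover,

$$G=\pm(\lambda/P)^{3/2}e^\tau[1+o(1)],\qquad\Theta\le Ce^{2\tau}+o(1),$$

where $\pm$ is the sign of $k$. By Lemma 3, $\|v\|\le\lambda[Ce^\tau+o(1)]$ on $[nT,z]$, so no breather has formed earlier. Passing to subsequences leaves two cases.

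*Case 1: $\lambda$ has a positive limit.* Lemma 3 gives $v(z)=B(\pm e^\tau,P)+O(e^{2\tau})+o(1)$. Between $z$ and $z_{n+1}$ the linear flow amplifies by at most $Ce^{-\tau}$, and the integral of $\|B\|$ is bounded. Gronwall's inequality gives $v(z_{n+1})=B(\pm1,P)+O(e^\tau)+o(1)$. We conclude by letting $\tau\to-\infty$.

*Case 2: $\lambda\to0$.* Use the scaling (S13) with $\bar z=z_{n+1}$. By Lemma 3, both $Q$ and $\Pi$ equal $\pm2e^\tau[1+O(e^{2\tau})]+o(1)$. The same lemma gives $\int\|\hat v\|^2=O(\lambda)$ and $\int\|\hat v\|^4=O(\lambda^3)$. Equation (S11) then gives $\hat w=O(\lambda^3)$. This bound persists on bounded $\tau$ intervals while $Q,\Pi$ remain bounded.

By continuous dependence, $Q$ converges locally uniformly to the solution of $Q_{\tau\tau}=Q-2Q^3$ with $Q\sim\pm2e^\tau$ at $-\infty$. That solution is $\pm\mathrm{sech}\,\tau$. By Sec. III B, $v(z_{n+1})=B(\pm1,P)+o(\lambda)$.

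In both cases $\|B(\pm1,P)\|$ is of order $\lambda$, so the relative error tends to zero. ∎

## VI. Passage through the edge of the gain band

We now prove (iii). The case $\delta=0$ follows from (i). For the other losses, it suffices to consider sequences along which $k$ converges.

### A. The Painlevé layer

Use the scaling (S13) with $\lambda=\nu$ and $\bar z=z_*$, so that $\tau=-s$. For fixed $s$, we have $\kappa(2P-\kappa)/\nu^2\to s$. For fixed large $s$, we also have $\int_z^{z_*}\sigma\to\frac23s^{3/2}$ and $\Theta\le Cs^{-3/2}+o(1)$. Equations (7), (S20) and (S21) show that $\Pi$ is bounded there and that

$$Q=\frac{k}{2\sqrt\pi}\,s^{-1/4}e^{-\frac23s^{3/2}}\big[1+O(s^{-3/2})\big]+o(1).$$

As in Case 2 above, $\hat w=O(\nu^3)$. Along subsequences, $(Q,\Pi)$ therefore converges on bounded intervals to $(Q,-Q_s)$ for a real solution of

$$Q_{ss}=sQ-2Q^3,\qquad Q\sim k\,\mathrm{Ai}(s)\quad(s\to+\infty).\tag{S22}$$

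If $k\to0$, the limit is $Q=0$.

We use the following published connection formula [15]. The real solution of Eq. (S22) exists for all real $s$, and as $s\to-\infty$,

$$|s|^{1/4}Q=d\sin\Big(\tfrac23|s|^{3/2}+\tfrac34d^2\ln|s|+\text{const}\Big)+o(1),\qquad d^2=\frac1\pi\ln(1+k^2).$$

On the local scale $|s|^{-1/2}$, Eq. (S22) bounds the second derivative of $|s|^{1/4}Q$. The first derivative therefore follows that of the sine as well, and

$$|s|^{1/2}Q^2+|s|^{-1/2}Q_s^2\to d^2 .\tag{S23}$$

### B. From the layer to infinity

Let $z_+=z_*+s_2/\nu$, with $s_2$ large and fixed. For $z\ge z_+$, define the action of the first harmonic and a corrected version of it:

$$J=\frac\Omega\kappa q^2+\frac\kappa\Omega p^2,\qquad\mathcal J=\frac H\Omega+\frac{\alpha\kappa P}{\Omega^3}\,qp .$$

By Eq. (S23), $J(z_+)/\alpha$ tends to $2d^2/\kappa$ when first $\eta_0\to0$ and then $s_2\to\infty$. We can thus fix $C_4$, independent of $s_2$, such that $J(z_+)\le C_4\beta/2$ for small $\eta_0$.

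Suppose that $J\le C_4\beta$ and $\|\hat w\|^2\le\beta$ on $[z_+,z]$. Then $\|\hat v\|^2\le C\beta/\Omega$ and $|qp|\le C\beta$. Since $\alpha\kappa P\,dz=\Omega\,d\Omega$ and $\Omega\le\kappa$,

$$\int P\|\hat v\|^2\,dz\le C,\qquad\int P\|\hat v\|^4\,dz\le C\beta\ln\frac1\beta .$$

Equation (S11) gives $\hat w=O(\beta\ln(1/\beta))$, which improves the second supposition.

Next, Eqs. (S10) and (S12) give

$$\Big(\frac H\Omega\Big)'=\frac{\alpha P}{\Omega}\Big(V-\frac{\kappa H}{\Omega^2}\Big)=\frac{\alpha P}{\Omega}\Big(q^2-\frac{\kappa^2p^2}{\Omega^2}\Big)+\frac{\alpha P}{\Omega^3}\,O(|\xi|^4+\|\hat w\|^2),$$

$$(qp)'=\kappa p^2-\frac{\Omega^2}{\kappa}q^2+O(\|\hat v\|^4+\beta^2).$$

The displayed quadratic terms cancel in $\mathcal J'$. The derivative of the coefficient $\alpha\kappa P/\Omega^3$ is $O(\alpha^2P\Omega^{-5})$. Consequently

$$\Big|\frac{d\mathcal J}{d\Omega}\Big|\le C\beta^2\big(\Omega^{-4}+\Omega^{-2}\ln^2\beta\big),\qquad|\mathcal J-J|\le C\beta^2\big(\Omega^{-3}+\Omega^{-1}\ln^2\beta\big).$$

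Integrating from $\Omega(z_+)=\nu\sqrt{s_2}\,[1+o(1)]$, we obtain

$$|J(z)-J(z_+)|\le C\beta s_2^{-3/2}+o(\beta),\tag{S24}$$

with $C$ independent of $s_2$. For large $s_2$ this improves the first supposition. Both suppositions, and Eq. (S24), therefore hold for all $z\ge z_+$.

In particular, $\|v\|^2\le C\beta/\Omega=O(\beta^{2/3})$ for $z\ge z_+$. Lemma 3 and Sec. VI A give the same bound on $[nT,z_+]$.

Finally, $|\eta'|\le CP$ by Eq. (S2), so $\eta$ has a limit as $z\to\infty$. In that limit $\Omega\to\kappa$ and $\hat v-v\to0$, so $J-\eta\to0$. Letting $\eta_0\to0$ and then $s_2\to\infty$ in Eq. (S24) gives

$$\frac{\eta(\infty)}{\alpha}\to\frac{2d^2}{\kappa}=\frac{4}{\pi\omega^2}\ln(1+k^2).$$

This is Eq. (10), and the theorem is proved. ∎
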